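\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\begin{document}

\title[Folding Scorpius X-1]{Folding Scorpius X-1: removing the sum over segments from continuous gravitational-wave searches of binary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deepest searches for continuous gravitational waves from Scorpius X-1 (Sco X-1) transform every data segment once for every orbital template, at a cost that has confined day-long coherence times to low frequencies.
We show that this repetition can be eliminated.
Lag products of the data are folded at the orbital period before the templates are applied.
A nonuniform Fourier transform then returns the StackSlide $\mathcal{F}$-statistic, or the cross-correlation statistic, on a whole bank with a deterministic error bound.
For a year of data in one-orbit segments, a template takes 161 arithmetic operations, against $5\times10^4$ for resampling.
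This is fewer than the 463 additions needed just to sum the segments.
A search from 25 to 1500~Hz takes 60 to 210 times fewer operations than resampling, for segments of four orbits to one.
With three detectors, Gaussian noise and mismatch up to 0.3, its sensitivity depth is at least 57 to 75~Hz$^{-1/2}$ for every inclination; the directed TwoSpect search reached 9.5~Hz$^{-1/2}$.
When the period is also searched, the observing time enters the cost per template only logarithmically.
All results are analytic.
\end{abstract}

\section{Introduction}

Accreting neutron stars in low-mass X-ray binaries are promising sources of continuous gravitational waves (CWs).
If gravitational radiation carries off the angular momentum supplied by accretion, the strain grows with the X-ray flux~\cite{Bildsten}, which favors Sco X-1.
At wave frequency $f$, this torque-balance strain is
\begin{equation}
h_0\approx3.5\times10^{-26}\,(600~\mathrm{Hz}/f)^{1/2}.
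\end{equation}
The frequency is unknown and the orbit is only partly measured, so sensitivity is limited by computation.
Methods are compared by their sensitivity depth $\mathcal{D}=S_h^{1/2}/h_0$, where $S_h$ is the noise power spectral density and $h_0$ the strain excluded at 95\% confidence.

Meadors, Goetz and Riles~\cite{MGR} adapted the TwoSpect method~\cite{GoetzRiles} to Sco X-1.
It transforms the power of short spectra a second time and discards the phase of the result.
With coherence times of 360 and 840~s, it reached $\mathcal{D}=9.5$~Hz$^{-1/2}$ in a year of simulated data from three observatories.

Deeper searches use the orbital phase.
They include hidden Markov tracking~\cite{Suvorova}, the CrossCorr method~\cite{Whelan15} with resampling~\cite{Resamp} and lattice banks~\cite{Wagner}, and BinaryWeave~\cite{Weave}, which realizes the StackSlide design of Leaci and Prix~\cite{LeaciPrix}.
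The best published limits come from resampled CrossCorr on LIGO O4a data~\cite{O4a}.
That search correlated 24-hour intervals and reached $70$--$75$~Hz$^{-1/2}$, but it stopped at 200~Hz.
Above 200~Hz, the O3 CrossCorr search used maximum lags between 240 and 4800~s~\cite{Whelan23}.

Resampled CrossCorr and BinaryWeave have the same bottleneck.
Their cost is proportional to the number of templates times the number of segments.
This paper removes the second factor without changing the statistic.
A semicoherent statistic depends on a template only through phase differences, and those differences repeat every orbit.
The sum over orbits can therefore be taken once for a whole block of templates.
What remains is a Fourier transform in frequency and in the orbital parameters together.

The ingredients have precedents.
Gamma-ray pulsar searches accumulate time differences and transform once in frequency~\cite{Atwood}, although binary searches repeat this for each orbit~\cite{Pletsch}.
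Bailey and Swarztrauber~\cite{Bailey} summed spectra along all linear drifts by Fourier methods, and Barbarossa and Lemoine~\cite{Barbarossa} integrated the Wigner distribution along nonlinear tracks.
Folded lag products are standard for cyclostationary signals~\cite{Gardner,Demorest}, and the gravitational-wave radiometer folds on the sidereal day~\cite{Ain}.
The nonuniform fast Fourier transform (FFT) used here is Gaussian gridding~\cite{Dutt,Greengard}; nonuniform FFTs have recently been applied segment by segment to long transients~\cite{Lu}.
To our knowledge, evaluating a binary-orbit bank from folded lag products is new, as are the resulting cost bounds.
Unlike pruning~\cite{Kumar}, the method discards no template.

\section{Signal model}
\label{model}

Let $t$ be time at the solar-system barycenter.
For a circular orbit of period $P=2\pi/\Omega$ and projected semi-major axis $a_p$,
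\begin{eqnarray}
h(t)=h_0F_+\frac{1+\cos^2\iota}{2}\cos\Phi(t)+h_0F_\times\cos\iota\,\sin\Phi(t),\\
\Phi(t)=\Phi_0+2\pi f\,[t-a_p\sin(\Omega t-\theta)]+\Phi_w(t).
\end{eqnarray}
Here $\iota$ is the inclination, $\theta=\Omega T_\mathrm{asc}$ fixes the time of ascension, and $\Phi_w$ is spin-wandering, which is not templated.
Define the modulation index $A=2\pi fa_p$ and set $x+iy=Ae^{i\theta}$.
At fixed period the templated phase is then exactly linear in $(f,x,y)$:
\begin{equation}
\phi(t)=2\pi ft-x\sin\Omega t+y\cos\Omega t.
\label{linear}
\end{equation}

We divide this space into \textit{tiles}.
For each tile, the data are barycentered, demodulated by the phase at the tile center, restricted to a band of width $K/P$, and sampled at $t_n=nP/K$.
There are $K$ samples per orbit and $N$ in total.
Resampling pipelines perform such a preparation for every orbital template, whereas we need it once per tile.

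We use the usual discrete model for the prepared data.
Detector $X$ supplies $z^X_n=s^X_n+\mbox{noise}$, with independent, circular complex Gaussian noise of unit variance.
The signal $s^X_n$ is the residual phase factor times a fixed complex combination of the noise-weighted antenna functions $a^X_n$ and $b^X_n$.
Its energy is $\sum|s^X_n|^2=\rho^2/2$, where~\cite{JKS}
\begin{equation}
\rho^2=\frac{h_0^2T_\mathrm{data}}{S_h}\left[\frac{(1+\cos^2\iota)^2}{4}\langle F_+^2\rangle+\cos^2\iota\,\langle F_\times^2\rangle\right].
\label{snr}
\end{equation}
The duration $T_\mathrm{data}$ is summed over detectors, and the averages run over time and detectors.
The noise model is needed only in Section~\ref{detection}; Theorems~\ref{fold} and~\ref{period} hold for arbitrary data.

\section{Analysis statistic}

Split the data into $N_\mathrm{seg}$ segments of $L$ samples, each lasting $T_\mathrm{coh}$.
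Within a segment, let $e^X_{1,n}$ and $e^X_{2,n}$ be a real orthonormal basis for the span of $a^X_n$ and $b^X_n$, viewed as vectors indexed by $(X,n)$.
Form two channels, $\xi_{c,n}=\sum_Xe^X_{c,n}z^X_n$.
The StackSlide sum of $\mathcal{F}$-statistics~\cite{JKS,Brady} for a template with residual phase $\phi_n$ is
\begin{equation}
R=\sum_{\ell=1}^{N_\mathrm{seg}}\sum_{c=1}^2\Big|\sum_{n\in\ell}\xi_{c,n}e^{-i\phi_n}\Big|^2.
\label{stack}
\end{equation}
Expanding the squares gives
\begin{equation}
R=\mathrm{Re}\sum_{k=0}^{L-1}\sum_nY_{k,n}\,e^{-i(\phi_{n+k}-\phi_n)}.
\label{lag}
\end{equation}
The \textit{lag product} $Y_{k,n}$ is $2\sum_c\xi_{c,n+k}\xi^*_{c,n}$ when $k>0$ and both samples lie in one segment.
It is $\sum_c|\xi_{c,n}|^2$ when $k=0$, and zero otherwise.

The CrossCorr statistic~\cite{Whelan15,Resamp} also has the form~(\ref{lag}), with a different selection of pairs.
From here on, $Y_{k,n}$ may be any template-independent array whose entries each take $\mathcal{O}(1)$ operations to compute.
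Gaps and noise weights affect only $Y$.

Errors will be measured against $\|Y\|=\sum_{k,n}|Y_{k,n}|$.
For StackSlide, the Cauchy--Schwarz inequality bounds $(\sum_{n\in\ell}|\xi_{c,n}|)^2$ by the data energy in segment $\ell$, so
\begin{equation}
\|Y\|\le\sum_{\ell,c}\Big(\sum_{n\in\ell}|\xi_{c,n}|\Big)^2\le2\sum_{X,n}|z^X_n|^2.
\label{norm}
\end{equation}

\section{Application to directed searches}

\subsection{Folding at the orbital period}

Consider a bank with phases
\begin{equation}
\phi_n=2\pi ln/N_f+\mathbf{p}\cdot\mathbf{u}_n,\qquad \mathbf{u}_{n+K}-\mathbf{u}_n\ \mbox{independent of }n.
\label{bank}
\end{equation}
The integer $l$ labels frequency, and $N_f\ge2L$ is a power of two.
The integer vector $\mathbf{p}$ has $d$ components, with $-D_i/2\le p_i<D_i/2$, so there are $D=D_1\cdots D_d$ orbital templates.

A square grid of spacing $\Delta$ in $(x,y)$ has $d=2$ and $\mathbf{u}_n=\Delta(-\sin\Omega t_n,\cos\Omega t_n)$.
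Any other lattice that contains the frequency direction is also allowed.
Small eccentricity adds two linear second-harmonic terms~\cite{Weave} and gives $d=4$.

By~(\ref{bank}), the difference $\mathbf{u}_{n+k}-\mathbf{u}_n$ depends on $n$ only through $j=n\bmod K$.
Call it $\mathbf{v}_{k,j}$.
Grouping the terms of~(\ref{lag}) by $j$ gives the exact identity
\begin{eqnarray}
C_{k,j}=\sum_{n\equiv j\ (\mathrm{mod}\ K)}Y_{k,n},\label{C}\\
G_k(\mathbf{p})=\sum_{j=0}^{K-1}C_{k,j}\,e^{-i\mathbf{p}\cdot\mathbf{v}_{k,j}},\label{G}\\
R(l,\mathbf{p})=\mathrm{Re}\sum_{k=0}^{L-1}G_k(\mathbf{p})\,e^{-2\pi ilk/N_f}.\label{R}
\end{eqnarray}
The length of the observation appears only in~(\ref{C}), which contains no template.

Let $M_i$ be the smallest power of two not below $4D_i/3$, and let $w\ge6$ be even.
The \textit{folded search} has four steps.
\begin{enumerate}
\item Fold the lag products as in~(\ref{C}).
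\item For each $k$, spread the $C_{k,j}$ from the points $\mathbf{v}_{k,j}$ onto an $M_1\times\cdots\times M_d$ grid, using the Gaussian kernel of~\ref{gridding} on $w^d$ cells.
\item For each $k$, apply an FFT to the grid and divide by the kernel's transform. This approximates $G_k(\mathbf{p})$ for every $\mathbf{p}$.
\item For each $\mathbf{p}$, evaluate~(\ref{R}) with an FFT over $k$.
\end{enumerate}

\begin{theorem}
\label{fold}
For any data, the folded search returns values $\tilde R$ on all $DN_f$ templates of the bank~(\ref{bank}) with
\begin{equation}
|\tilde R-R|\le\epsilon\|Y\|,\qquad\epsilon=(1+3e^{-\pi w/5})^d-1.
\label{error}
\end{equation}
For fixed $d$, it uses $\mathcal{O}[NL+KLw^d+DN_f\log(DN_f)]$ operations.
\end{theorem}

The proof is in~\ref{gridding}.
The cost per template is $\mathcal{O}[\log(DN_f)+(N+Kw^d)/D]$, against $\mathcal{O}(N_\mathrm{seg}\log L)$ for resampling.
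Once $D$ is comparable to $N+Kw^d$, it is within a logarithm of the cost of writing down the answers.

\subsection{Unknown orbital period}

The period of Sco X-1 is known well enough that we can repeat Theorem~\ref{fold} for each trial value.
For a wider range of periods, the lag products can be shared.
Sample at any fixed interval $\delta t$, omit the orbital demodulation, and define
\begin{equation}
\hat Y_k(\omega)=\sum_nY_{k,n}e^{i\omega t_n}.
\end{equation}
This is the analog of TwoSpect's second Fourier transform, with the phase retained.
Its values at the harmonics of $\Omega$ supply the fold at that period.

\begin{theorem}
\label{period}
Take $N_P$ trial periods with $\Omega\le\Omega_\mathrm{max}$.
Give each $N_f$ frequencies and a rectangular grid of $D$ points $(x,y)$ with $x^2+y^2\le A_\mathrm{max}^2$.
For $0<\epsilon<1/2$, set
\[
r=A_\mathrm{max}\min(2,\Omega_\mathrm{max}L\,\delta t),\qquad K=2\lceil1.18\,r+\ln(6/\epsilon)\rceil+1.
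\]
Then~(\ref{lag}) can be evaluated on the whole bank with error at most $\epsilon\|Y\|$, at a cost per template of
\begin{equation}
\mathcal{O}\left[\log(DN_f)+\frac{K\log^2(K/\epsilon)}{D}+\frac{N\log N}{DN_P}\right].
\end{equation}
\end{theorem}

The proof is in~\ref{second}.
When a fixed range of periods is resolved, $N_P$ and $N$ are both proportional to the observing time $T_\mathrm{obs}$.
At fixed $\epsilon$, the observing time then enters only through $\log N$.
The theorem applies to segments both shorter and longer than the orbit.

\subsection{Computational cost for Sco X-1}
\label{cost}

We now count operations for the search in Table~\ref{params}.
Each real addition or multiplication counts once, and a complex FFT of length $M$ counts $5M\log_2M$.
Segments last $q=1$, 2 or 4 orbits, so $L=qK$.

\begin{table}
\caption{\label{params}Search design. The $a_p$ range and the ephemeris are those quoted in~\cite{O4a,Killestein}; we take $\pm3\sigma$ in $T_\mathrm{asc}$ and $P$.}
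\begin{indented}
\item[]\begin{tabular}{@{}ll}
\br
Quantity & Value\\
\mr
Frequency $f$ & 25 to 1500 Hz\\
Projected semi-major axis $a_p$ & 1.44 to 3.25 s\\
Period $P$ & $68023.919\pm0.051$ s\\
$T_\mathrm{asc}$ range, 4427 orbits before mid-run & $\pm99$ s\\
Observing time $T_\mathrm{obs}$ & $464P$ (one year)\\
Spacing in $f$ & $1/(4T_\mathrm{coh})$, so $N_f=4L$\\
Spacing in $x$ and $y$ & $\Delta=0.7$\\
Spacing in $\Omega$ & at most $\sqrt{12}\,\Delta/(AT_\mathrm{obs})$\\
Tile $D_1\times D_2$ & $384\times96$\\
Grid $M_1\times M_2$ & $512\times128$\\
Samples per orbit $K$; kernel width $w$ & 1024; 28\\
\br
\end{tabular}
\end{indented}
\end{table}

In the standard phase metric, this bank has maximum mismatch 0.236 (\ref{templates}), close to the 0.25 used in~\cite{O4a}.
We discard $160/P$ at each edge of a tile's band to hold the orbital sidebands.
That leaves $2.75L$ frequencies for each of $D=36864$ orbits.
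Equation~(\ref{error}) gives $\epsilon<1.4\times10^{-7}$.

The four steps have the following costs per tile.
\begin{enumerate}
\item There are $N(L+1)/2$ lag products, each needing two complex multiply-adds. With $N=464K$, this is $8N(L+1)<3.81\times10^6L$ operations.
\item At most $KL$ points are spread, at $4w^2+2w$ operations each, for less than $3.27\times10^6L$. The kernel weights are the same for all tiles and are tabulated once.
\item Each lag needs 128 FFTs of length 512, 384 FFTs of length 128, and $2D$ multiplications, for less than $4.75\times10^6L$.
\item Since $R$ is real, two orbits share one complex FFT (\ref{gridding}). This takes $(10\log_2N_f+2)DL$ operations.
\end{enumerate}
Dividing by $2.75DL$ gives the upper part of Table~\ref{costs}.
The array $G$ occupies $0.6q$~GB in double precision.

Resampling must transform both channels of every segment for each orbit.
We credit it with no discarded band edges, and with zero-padded transforms costing only $5\log_2L$ per output.
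Squaring and accumulating take 8 more operations, for a total of $N_\mathrm{seg}(10\log_2L+8)$ per template.
Data preparation is left out of both counts, which favors resampling.
Even $10^3$ operations per sample in each of three detectors would add at most 14 per template to the folded search.

\begin{table}
\caption{\label{costs}Operation counts. The whole-search figures for the folded search include all padding, while those for the other methods include none. The last row gives a maximum frequency that the folded search can reach with the operations resampling needs to reach 200~Hz.}
\begin{indented}
\item[]\begin{tabular}{@{}llll}
\br
Orbits per segment $q$ & 1 & 2 & 4\\
$N_\mathrm{seg}$ & 464 & 232 & 116\\
\mr
\textit{Per template}\\
Steps (i)--(iii) & 116.6 & 116.6 & 116.6\\
Step (iv) & 44.4 & 48.0 & 51.7\\
Folded search, at most & 161 & 165 & 169\\
Resampling & 50112 & 27376 & 14848\\
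\mr
\textit{Whole search}\\
Folded search & $1.4\times10^{19}$ & $2.9\times10^{19}$ & $5.9\times10^{19}$\\
Resampling & $3.0\times10^{21}$ & $3.3\times10^{21}$ & $3.6\times10^{21}$\\
Interpolating StackSlide & $3.4\times10^{20}$ & $3.7\times10^{20}$ & $4.0\times10^{20}$\\
Gain over resampling, at least & 210 & 110 & 60\\
Reach at equal cost (Hz) & 700 & 580 & 480\\
\br
\end{tabular}
\end{indented}
\end{table}

For $q=1$ and 2, the folded search costs less per template than the $N_\mathrm{seg}-1$ additions in the outer sum of~(\ref{stack}).
No acceleration of the coherent stage alone can match it.

Tiles overhang the edges of the parameter space, so the whole-search gain is smaller than the gain per template.
\ref{templates} shows that at most $8.7\times10^{16}q$ templates are computed, while the space itself holds $6.0\times10^{16}q$ cells.
We charge resampling only for the latter.
Table~\ref{costs} also lists interpolating StackSlide, which shares coherent spectra among trial periods at the price of extra mismatch~\cite{Weave}.
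Even ignoring that mismatch, it costs about 7 to 24 times as much as the folded search.

The same tile can return the O4a statistic~\cite{O4a}, which correlates two detectors over equal and neighboring 24-hour intervals for $2.05\times10^7$~s.
An interval holds 1301 samples, so $L=2602$ and $N<3.1\times10^5$.
A sample has on average at most 1952 partners, at no more than 32 operations each.
With $N_f=2^{14}$, step (i) costs $1.94\times10^{10}$, steps (ii) and (iii) cost $2.09\times10^{10}$, and step (iv) costs $2.14\times10^{10}$.
The tile holds $4.15\times10^8$ templates, so each takes fewer than 150 operations.
Resampling needs at least two transforms for each of 237 intervals, or more than $2.4\times10^4$ operations per template.

\section{Detection criteria and sensitivity}
\label{detection}

\subsection{Detection claims}

Consider the StackSlide search of Table~\ref{params} with Hanford, Livingston and Virgo, the network simulated in~\cite{MGR}.
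Assume equal, stationary noise and no gaps, so that $T_\mathrm{data}=3T_\mathrm{obs}=9.469\times10^7$~s.
In noise, $R$ is a sum of $\nu=2N_\mathrm{seg}$ independent unit exponentials.
We claim a detection if any template has
\begin{equation}
\tilde R>\nu(1+s)+1,
\label{threshold}
\end{equation}
with $s$ from Table~\ref{depth}.
The final 1 covers the numerical error.

Let $\delta\phi_n$ be the difference between the signal and template phases, including any spin-wandering.
Define the mismatch as its power-weighted variance within segments:
\begin{equation}
\mu=\frac{2}{\rho^2}\sum_\ell\min_{c_\ell}\sum_{n\in\ell}\sum_X|s^X_n|^2(\delta\phi_n-c_\ell)^2.
\label{mismatch}
\end{equation}

\begin{theorem}
\label{sensitivity}
In the model of Section~\ref{model}, criterion~(\ref{threshold}) has a false-alarm probability below 1\% for the entire search.
Suppose that a signal has $\mu\le0.3$ for some template and that $h_0\ge S_h^{1/2}/\mathcal{D}_*$, with $\mathcal{D}_*$ from Table~\ref{depth}.
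Then it is detected with probability at least 95\%, whatever its inclination and polarization angle.
\end{theorem}

The proof is in~\ref{distribution}.

\begin{table}
\caption{\label{depth}Threshold parameter $s$, sufficient recovered signal energy $\Lambda_*$, and guaranteed depth $\mathcal{D}_*$.}
\begin{indented}
\item[]\begin{tabular}{@{}llllll}
\br
$q$ & $T_\mathrm{coh}$ (h) & $\nu$ & $s$ & $\Lambda_*$ & $\mathcal{D}_*$ (Hz$^{-1/2}$)\\
\mr
1 & 18.9 & 928 & 0.340 & 421 & 57\\
2 & 37.8 & 464 & 0.505 & 318 & 65\\
4 & 75.6 & 232 & 0.760 & 245 & 75\\
\br
\end{tabular}
\end{indented}
\end{table}

\subsection{Upper limits and spin-wandering}

A null result excludes $h_0\ge S_h^{1/2}/\mathcal{D}_*$ at 95\% confidence for the signals covered by Theorem~\ref{sensitivity}.
At $S_h^{1/2}=4\times10^{-24}$~Hz$^{-1/2}$, the limits are $7.1\times10^{-26}$ for $q=1$ and $5.4\times10^{-26}$ for $q=4$.
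The directed TwoSpect limit at that noise level was $4.23\times10^{-25}$, with a looser false-alarm probability of 1\% per 5-Hz band~\cite{MGR}.
The depths in Table~\ref{depth} should not be compared directly with those of~\cite{O4a}, which used less data and marginalized over inclination.
The like-for-like comparison is Table~\ref{costs}, where the statistic and the data are held fixed.

The condition $\mu\le0.3$ is a hypothesis of the theorem.
The grid value 0.236 comes from the phase metric, which replaces the weights in~(\ref{mismatch}) by uniform ones.
In that approximation, let $\delta f_w$ be the root-mean-square excursion of the wandering frequency.
Wirtinger's inequality bounds the mean segment variance of $\Phi_w$ by $4T_\mathrm{coh}^2\delta f_w^2$, so
\begin{equation}
\sqrt{\mu}\le\sqrt{0.236}+2T_\mathrm{coh}\,\delta f_w.
\end{equation}
Thus $\delta f_w\le0.03/T_\mathrm{coh}$ is sufficient.
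Folding does not alter the statistic, so the tolerance to wandering is that of any StackSlide or CrossCorr search with the same segments.
It is much smaller than that of TwoSpect with 360-s segments.
Stronger wandering calls for shorter segments, which Theorems~\ref{fold} and~\ref{period} both allow.

\section{Conclusions}

\subsection{Results}

The statistics used by the deepest Sco X-1 searches can be evaluated without visiting every segment for every template.
Folding lag products at the orbital period reduces the calculation to Fourier transforms, with a proved error bound.
For a year of data and coherence times of one to four orbits, a search to 1500~Hz needs 60 to 210 times fewer operations than resampling.
The budget that takes resampling to 200~Hz takes the folded search to between 480 and 700~Hz with the same segments and grid.
Under the assumptions of Theorem~\ref{sensitivity}, the depth for the least favorable inclination is at least six times that reported for directed TwoSpect.

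\subsection{Future directed binary searches}

The method has not been implemented, and operation counts are not run times.
Memory traffic will matter, as it does for resampling.
The error bounds assume exact arithmetic.
The division in step (iii) can amplify round-off by $4\times10^8$ at a tile corner, so double precision is needed.
Real data will also require the usual line vetoes and follow-up.

Eccentricity is a natural next application, because it enlarges $D$ and so spreads the cost of folding over more templates.
Theorem~\ref{period} extends the method to binaries with poorly known periods, the targets for which TwoSpect was first designed.

\appendix
\section{Mathematical details}

\subsection{Gridding error and proof of Theorem~\ref{fold}}
\label{gridding}

Work first in one dimension, with $|p|\le3M/8$.
Put $\kappa=p/M$ and $\eta=Mv/(2\pi)$, so that $e^{-ipv}=e^{-2\pi i\kappa\eta}$.
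The kernel and its Fourier transform are
\begin{equation}
g(\eta)=\frac{e^{-\eta^2/(2b)}}{\sqrt{2\pi b}},\qquad\hat g(\kappa)=e^{-2\pi^2b\kappa^2},\qquad b=\frac{2w}{5\pi}.
\end{equation}
Poisson summation gives
\begin{equation}
\sum_{r\in\mathbb{Z}}\frac{g(r-\eta)}{\hat g(\kappa)}e^{-2\pi i\kappa r}=\sum_{m\in\mathbb{Z}}\frac{\hat g(\kappa+m)}{\hat g(\kappa)}e^{-2\pi i(\kappa+m)\eta}.
\label{poisson}
\end{equation}
The term $m=0$ is $e^{-ipv}$.
For $m\ne0$ we have $m^2+2\kappa m\ge|m|/4$, so the other terms sum in modulus to at most
\begin{equation}
2\sum_{m\ge1}e^{-\pi^2bm/2}=\frac{2e^{-\pi w/5}}{1-e^{-\pi w/5}}.
\end{equation}

On the left of~(\ref{poisson}), keep the $w$ integers with $-w/2\le r-\eta<w/2$.
Use $(w/2+m)^2\ge w^2/4+wm$ and $1/\hat g(\kappa)\le e^{9\pi^2b/32}$.
The omitted terms then sum in modulus to at most
\begin{equation}
\frac{2e^{9\pi^2b/32-w^2/(8b)}}{\sqrt{2\pi b}\,(1-e^{-w/(2b)})}=\frac{2e^{-\pi w/5}}{\sqrt{4w/5}\,(1-e^{-5\pi/4})}.
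\end{equation}
For $w\ge6$, the two errors together are below $\epsilon_1=3e^{-\pi w/5}$.
In $d$ dimensions, a product of $d$ such approximations differs from $e^{-i\mathbf{p}\cdot\mathbf{v}}$ by at most $(1+\epsilon_1)^d-1=\epsilon$.

Insert this product into~(\ref{G}) and sum over $j$ first.
Since $e^{-2\pi ipr/M}$ has period $M$ in $r$, the result is exactly steps (ii) and (iii), with grid indices reduced modulo $M_i$.
The error in $G_k$ is at most $\epsilon\sum_j|C_{k,j}|\le\epsilon\sum_n|Y_{k,n}|$.
Summing over $k$ proves~(\ref{error}).

The four steps cost $\mathcal{O}(NL)$, $\mathcal{O}(KLw^d)$, $\mathcal{O}(LD\log2D)$ and $\mathcal{O}(DN_f\log N_f)$.
As $L\le N_f$, this proves the theorem.

For the count in Section~\ref{cost}, note that $R$ is the transform of the Hermitian sequence $H_0=\mathrm{Re}\,G_0$, $H_k=H_{-k}^*=G_k/2$.
For two orbits, one FFT of $H+iH'$ returns $R+iR'$, and forming its input takes $4L$ additions.
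Constant factors are absorbed into the division in step (iii).

\subsection{Second Fourier transform and proof of Theorem~\ref{period}}
\label{second}

Shifting the contour in $J_m(r)=(2\pi)^{-1}\int_0^{2\pi}e^{i(r\sin\psi-m\psi)}d\psi$ gives
\begin{equation}
|J_m(r)|\le e^{r\sinh\sigma-|m|\sigma}\qquad(r,\sigma\ge0).
\label{bessel}
\end{equation}
Fix $k$ and a template.
By~(\ref{linear}), the orbital factor in~(\ref{lag}) is $E(\Omega t_n)$, where $E(\psi)=e^{-ir'\cos(\psi-\psi_0)}$ for some $\psi_0$ and
\[
r'=2\sqrt{x^2+y^2}\,|\sin(\Omega k\,\delta t/2)|\le r.
\]
The Fourier coefficients of $E$ have moduli $|J_m(r')|$.

Write $K=2m_0+1$ and $\psi_j=2\pi j/K$.
Let $\tilde E$ be the trigonometric polynomial of degree $m_0$ that interpolates $E$ at the $\psi_j$.
Each harmonic with $|m|>m_0$ is aliased onto one retained harmonic.
Equation~(\ref{bessel}) with $\sigma=1$ therefore gives
\begin{equation}
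|\tilde E-E|\le2\sum_{|m|>m_0}|J_m(r')|\le\frac{4e^{1.18r-m_0}}{e-1}\le\frac{\epsilon}{2}.
\end{equation}
Substituting the interpolation formula yields
\begin{equation}
\fl\sum_nY_{k,n}\tilde E(\Omega t_n)=\sum_{j=0}^{K-1}C_{k,j}E(\psi_j),\qquad C_{k,j}=\frac1K\sum_{|m|\le m_0}\hat Y_k(m\Omega)e^{-im\psi_j}.
\end{equation}
The phase of $E(\psi_j)$ is linear in $(x,y)$.
After the factor for the grid center is absorbed into $C_{k,j}$, the sum has the form~(\ref{G}), and steps (ii)--(iv) apply.

It remains to compute $\hat Y_k$.
Use the truncated form of~(\ref{poisson}) with $p=n$, centered on zero, and $v=-\omega\,\delta t$, and sum over $n$ first.
One FFT of length $\mathcal{O}(N)$ and $w$ terms per frequency then give every $\hat Y_k(m\Omega)$ within $\epsilon_1\sum_n|Y_{k,n}|$.
Each $C_{k,j}$ inherits this error bound, and $|C_{k,j}|\le\sum_n|Y_{k,n}|$.
The two gridding errors in $R$ thus total $\mathcal{O}(K\epsilon_1\|Y\|)$.
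This is below $\epsilon\|Y\|/2$ for a width $w=\mathcal{O}[\log(K/\epsilon)]$.

The total cost, including the length-$K$ transforms that give $C_{k,j}$, is
\[
\mathcal{O}\{LN\log N+N_P[LKw^2+DN_f\log(DN_f)]\}.
\]
Dividing by $N_PDN_f$ proves the theorem.

\subsection{Number of templates}
\label{templates}

Measure $t$ from the mid-run ascending node predicted for the trial period.
To leading order in the period error and in $P/T_\mathrm{obs}$, the phase metric~\cite{LeaciPrix} at the true frequency gives
\begin{equation}
\mu=\frac{\delta x^2+\delta y^2}{2}+\frac{(A\,\delta\Omega\,T_\mathrm{obs})^2}{24}\le\frac{3\Delta^2}{8}
\end{equation}
for the nearest $(x,y,\Omega)$.
Minimizing over a continuous frequency cannot increase $\mu$.
Rounding the minimizer to the grid adds at most $(\pi/4)^2/12$.
Hence $\mu<0.236$.

A signal lies within a distance 140 of its tile center in the $(x,y)$ plane, including the drift from the period error.
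Equation~(\ref{bessel}) with $\sigma=1/2$ puts less than $2\times10^{-5}$ of its power in sidebands with $|m|\ge158$.
The guard band of $160/P$ holds the other sidebands together with their daily amplitude modulation.

At modulation index $A$, the ranges of $P$ and $T_\mathrm{asc}$ span $\beta A$ and $\gamma A$ cells, where
\begin{equation}
\fl\beta=\frac{2\pi\times464\times0.102~\mathrm{s}}{\sqrt{12}\,\Delta P}=1.8028\times10^{-3},\qquad\gamma=\frac{\Omega\times198~\mathrm{s}}{\Delta}=2.6127\times10^{-2}.
\end{equation}
Here $\Delta P$ is the product of $\Delta$ and $P$.
The index runs from $A_-=2\pi f\times1.44$~s to $A_+=2\pi f\times3.25$~s.
Up to a maximum frequency $F$, the space therefore holds
\begin{equation}
\fl N_\mathrm{cell}=\frac{4qP}{\Delta}\int_{25\,\mathrm{Hz}}^Fdf\int_{A_-}^{A_+}\beta\gamma A^2\,dA\simeq1.186\times10^4\,q\,(F/\mathrm{Hz})^4
\label{cells}
\end{equation}
cells.

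To cover the space, place columns of tiles at multiples of $384\Delta=268.8$ in $x$.
Assign each column an index $A$ equal to its upper edge plus 2, which bounds the true index because $A-x<2$ in the search region.
The column needs at most $\beta A+1$ periods.

Propagating the period error over 4427 orbits widens the range of $y$ by $(4427/464)\sqrt{12}<34$ cells.
Adding an end point and rounding up to a multiple of 96 gives at most $\gamma A+131$ values of $y$.
These counts increase with $A$, so the sum over columns is bounded by an integral extended by two column widths and a small margin:
\begin{equation}
N_\mathrm{template}\le\frac{4qP}{\Delta}\int_0^Fdf\int_{A_-}^{A_++550}(\beta A+1)(\gamma A+131)\,dA.
\label{padded}
\end{equation}
For $F=1500$, 700, 580 and 480~Hz, this is below $q$ times $8.7\times10^{16}$, $5.8\times10^{15}$, $3.1\times10^{15}$ and $1.66\times10^{15}$.
Multiplying~(\ref{cells}) and~(\ref{padded}) by the costs per template gives the resampling, folded-search and reach entries of Table~\ref{costs}.

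Interpolating StackSlide needs no period dimension in its coherent grid, but that grid must cover the full mid-run range $|\theta|\le0.030$.
Replacing $\beta\gamma A^2$ in~(\ref{cells}) by $0.060A/\Delta$ gives $6.3\times10^{15}q$ coherent templates.
Each costs $10\log_2L+7$ operations per segment, and each of the $N_\mathrm{cell}$ fine templates costs one addition per segment.

\subsection{Test statistic distribution and proof of Theorem~\ref{sensitivity}}
\label{distribution}

The vectors $e^X_{c,n}e^{i\phi_n}$ are orthonormal.
Thus $R$ is a sum of $\nu$ squared moduli of independent, unit-variance complex Gaussians.
Let $\Lambda$ be the sum of the squared moduli of their means.
For $\lambda>-1$,
\begin{equation}
\mathrm{E}\,e^{-\lambda R}=(1+\lambda)^{-\nu}e^{-\Lambda\lambda/(1+\lambda)}.
\end{equation}
For $\lambda>0$, this is at most $\exp[-\lambda(\nu+\Lambda)+\lambda^2(\nu/2+\Lambda)]$.
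Chernoff's bound gives
\begin{eqnarray}
\Pr[R\ge\nu(1+s)]\le e^{-\nu[s-\ln(1+s)]}\qquad(\Lambda=0),\label{upper}\\
\Pr\left[R\le\nu+\Lambda-\sqrt{6(\nu+2\Lambda)}\right]\le e^{-3}<0.0498.\label{lower}
\end{eqnarray}

\textit{Numerical error.}
The noise energy in a tile has mean $3N=1425408$.
By the argument for~(\ref{upper}), it exceeds 1.1 times this with probability below $e^{-6000}$.
That is negligible even when summed over all tiles.
The data energy is at most twice the sum of the noise and signal energies.
Outside the exceptional event, equations~(\ref{norm}) and~(\ref{error}) therefore give
\begin{equation}
|\tilde R-R|\le4\epsilon\,(3.3N+\rho^2/2)<1+3\times10^{-7}\rho^2.
\label{numerical}
\end{equation}

\textit{False alarms.}
For the three rows of Table~\ref{depth}, $\nu[s-\ln(1+s)]$ exceeds 43.9, 44.6 and 45.1.
A union bound over $8.7\times10^{16}q$ templates, with~(\ref{upper}) and~(\ref{numerical}), gives a false-alarm probability below 1\%.
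No independence between templates is assumed.

\textit{Recovered signal energy.}
In one segment, put $W_n=\sum_X|s^X_n|^2$ and $W=\sum_nW_n$.
The template subspace contains the vector $s^X_ne^{-i\delta\phi_n}$.
The signal energy in that subspace is therefore at least
\begin{equation}
\fl\frac1W\Big|\sum_nW_ne^{i\delta\phi_n}\Big|^2=\frac1W\sum_{n,n'}W_nW_{n'}\cos(\delta\phi_n-\delta\phi_{n'})\ge W-\min_c\sum_nW_n(\delta\phi_n-c)^2,
\end{equation}
where we used $\cos\zeta\ge1-\zeta^2/2$.
Summing over segments gives $\Lambda\ge(1-\mu)\rho^2/2$.

Average the antenna functions of~\cite{JKS} over a sidereal day at declination $-15.64^\circ$.
Then $\langle ab\rangle=0$, and $(\langle a^2\rangle,\langle b^2\rangle)$ is $(0.100,0.231)$ at Hanford, $(0.237,0.190)$ at Livingston and $(0.171,0.181)$ at Virgo.
The network average over the year thus has $\langle F_+^2\rangle>1/6$ for every polarization angle.
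By~(\ref{snr}), $\rho^2\ge h_0^2T_\mathrm{data}/(24S_h)$ for every inclination.
With $\mu\le0.3$,
\begin{equation}
\Lambda\ge\frac{0.7\,h_0^2T_\mathrm{data}}{48\,S_h},\qquad\rho^2<3\Lambda.
\label{energy}
\end{equation}

\textit{Detection.}
By~(\ref{lower}) and~(\ref{numerical}), criterion~(\ref{threshold}) is met with probability at least 95\% if
\begin{equation}
(1-10^{-6})\Lambda-\sqrt{6(\nu+2\Lambda)}\ge\nu s+2.
\end{equation}
The left side increases with $\Lambda$, and the inequality holds at the values $\Lambda_*$ in Table~\ref{depth}.
By~(\ref{energy}), $\Lambda\ge\Lambda_*$ whenever
\begin{equation}
\frac{S_h^{1/2}}{h_0}\le\left(\frac{0.7\,T_\mathrm{data}}{48\,\Lambda_*}\right)^{1/2}.
\end{equation}
The right side equals 57.3, 65.9 and 75.1~Hz$^{-1/2}$ for $q=1$, 2 and 4, which proves the theorem.

\end{document}
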